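# Homotopy type of spaces of curves with bounded curvature in Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge3$. We study the space of curves in $\mathbb R^n$ of curvature less than $1$ with prescribed endpoints and end directions. It always splits as the wedge of $\Omega\mathbb S^{n-1}$ with a space whose connectivity grows at least linearly with the distance between the endpoints. For almost all boundary conditions, in the sense of asymptotic density, we determine this second summand: it is a wedge of spheres, listed by an explicit rule. In the plane at most one sphere occurs. In higher dimensions the number of spheres can grow linearly with the distance, and we compute the rate.

## 0. Introduction

Let $n\ge3$ and $Q=(q,u,v)\in\mathbb R^n\times\mathbb S^{n-1}\times\mathbb S^{n-1}$. Write $\mathcal C(Q)$ for the space, with the $C^2$ topology, of regular $C^2$ curves $\gamma\colon[0,1]\to\mathbb R^n$ such that:

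1. $\gamma$ goes from $0$ to $q$, with initial unit tangent $u$ and final unit tangent $v$;
2. the curvature of $\gamma$ is everywhere less than $1$.

Without (2), this space has the homotopy type of $\Omega\mathbb S^{n-1}$ [Sm]. For $n=2$, Saldanha and Zühlke [SZ2] determined the effect of (2) completely. The curves of a given total turning form a contractible space, with at most one exception, which is a homotopy sphere. We address the same question in all higher dimensions.

**Theorem A.** *For every $Q$ there is a space $W(Q)$ such that*
$$\mathcal C(Q)\simeq\Omega\mathbb S^{n-1}\vee W(Q).$$
*It is $\big(\tfrac{2\sqrt2}{\pi}|q|-C_n\big)$-connected, where $C_n$ depends only on $n$.*

The following notions are needed to describe $W(Q)$. For $0\le c\le\frac12$ and $0\le\phi\le\frac\pi2$, put
$$a(c,\phi)=\int_0^\phi\sqrt{\Big(\cos^2\psi-\frac{c^2}{\sin^2\psi}\Big)^{+}}\,d\psi,\qquad J(c)=a\big(c,\tfrac\pi2\big).$$

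**Definition (regular vectors, admissible strings).** A unit vector $p$ is *regular* if $\langle p,u\rangle>0$, $\langle p,v\rangle>0$, and $p,u,v$ are linearly independent. For such $p$, let $\phi_0,\phi_1$ be the angles from $p$ to $u,v$. Let $\omega\in(0,\pi)$ be the angle between the projections of $u,v$ to $p^\perp$. For integers $m\ge0$, set
$$\omega_m(p)=\begin{cases}m\pi+\omega&(m\text{ even}),\\ (m+1)\pi-\omega&(m\text{ odd}),\end{cases}\qquad c^*(p)=\tfrac12\min\{\sin2\phi_0,\sin2\phi_1\}.$$

A *sign string* $\sigma$ is a finite, possibly empty, alternating word in $+$ and $-$. Its length is $|\sigma|$, and it has $j(\sigma)$ minus signs. Let $b_\sigma(p,c)$ be the length of the shortest route in the interval $[0,J(c)]$ that goes from $a(c,\phi_0)$ to $a(c,\phi_1)$ and visits the endpoints in the order given by $\sigma$. Here $-$ stands for $0$ and $+$ for $J(c)$. Put
$$G_{\sigma,m}(p,c)=c\,\omega_m(p)+b_\sigma(p,c).$$

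Write $q=xe$ with $x=|q|$, and let $\mathbb B\subset\mathbb S^{n-1}$ be the open ball of radius $4/x$ about $e$. If $\mathbb B$ consists of regular vectors, call $\sigma$ *$m$-admissible* when $j(\sigma)\le m$ and some $p\in\mathbb B$ satisfies
$$G_{\sigma,m}(p,c)<\langle p,q\rangle\quad\text{for all }c\in[0,c^*(p)].$$

Informally, there is then room for a curve whose tangent turns through $\omega_m$ around $p$ while swinging away from and towards $p$ in the pattern $\sigma$.

**Theorem B.** *Fix unit vectors $u,v,e$ and let $Q=(xe,u,v)$.*

(a) *If $\langle e,u\rangle<0$ or $\langle e,v\rangle<0$, then $\mathcal C(Q)\simeq\Omega\mathbb S^{n-1}$ for all large $x$.*

(b) *Suppose that $e$ is regular and $\sin2\phi_0(e)\ne\sin2\phi_1(e)$. There is a set $E\subset\mathbb R$, meeting the intervals $[X,2X]$ in sets of uniformly bounded measure, such that for all large $x\notin E$,*
$$\mathcal C(Q)\simeq\Omega\mathbb S^{n-1}\vee\bigvee_m\mathbb S^{\,k_m-2+(m-1)(n-3)}.$$
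*Here $m$ runs over the integers for which there are two $m$-admissible strings of maximal length, and $k_m$ is that length.*

Thus each winding number $m$ contributes a sphere or nothing, according to the same combinatorial rule that governs the single sphere of [SZ2]. Put $\Theta=-J'$, $L=J+c\,\Theta$ and $a_i=a(c,\phi_i(e))$.

**Corollary.** *In Theorem B(b) the number of spheres is $(A+o(1))\,x$, where*
$$A=\frac2\pi\int_0^{c^*(e)}\min\{a_0,\,a_1,\,J-a_0,\,J-a_1\}\,\frac{\Theta'}{L^2}\,dc>0.$$
*Each sphere has dimension*
$$\frac{\pi+(n-3)\Theta(c)}{\pi L(c)}\,x+O(1)$$
*for some $c\in[0,c^*(e)]$, and every such $c$ is approached as $x\to\infty$.*

**Example.** For $n=3$ the dimensions range from about $x/L(c^*(e))$ to about $x$. When $\phi_0,\phi_1$ tend to $\pi/4$, the number $1/L(c^*(e))$ tends to $2\sqrt2/\pi$. So the slope in Theorem A is optimal in $\mathbb R^3$.

**Remark.** For $u\ne\pm v$, Theorem B covers almost every ray and, on it, a set of density one. Unlike the planar theorem, it does not cover all $Q$. For small $|q|$, for the remaining directions, and for $x\in E$, the space $W(Q)$ is not identified here.

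**Outline of the proof.** A path $T$ on the sphere fails to be the tangent indicatrix of a curve in $\mathcal C(Q)$ when a linear functional $p$ obstructs it. The obstructing functionals form a convex set. Stably, we may therefore treat $p$ as a parameter and study a weighted length on the hemisphere centered at $p$. This length is rotationally symmetric, and the resulting space splits according to the winding number $m$.

A second convex duality introduces the Clairaut constant $c$. What remains is a problem about routes in an interval, which sign strings solve. For large $x$ the function $G_{\sigma,m}-\langle p,q\rangle$ is concave in $c$ and convex in $p$, except near $c=c^*(p)$. This allows both parameters to be eliminated.

**Outline of the sections.** Section 1 contains combinatorial and topological tools. Section 2 passes to tangent indicatrices and introduces $p$. The splitting by $m$ is proved in §3, and §4 expresses each summand through the functions $G_{\sigma,m}$. Theorem A is proved in §5, and Theorem B and its corollary in §6.

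**Related work.** Dubins [D1, D2] began the study of these curves. Their homotopy classes in the plane were classified in [SZ1, AR]. Other surfaces are treated in [SZ3, Z], and locally convex curves on spheres in [S, GS, AGS]. Shortest curves in $\mathbb R^3$ were studied by Sussmann [Su]. We know of no earlier computation of the homotopy type of $\mathcal C(Q)$ for $n\ge3$, apart from cases where the curvature bound has no effect.

Sign strings and the role of diffuse curves are taken from [SZ1, SZ2]. Splittings of the form "loop space wedge spheres" appear in [S, AGS]. Computing homology over a space of Lagrange multipliers is an idea of Agrachev; see [AL]. The maps in §3 are James–Hopf invariants, and the splitting in each fiber is a one-dimensional instance of the stable splitting of mapping spaces [B].

## 1. On sign strings and open families

**Complexes determined by sign strings.** Write $\sigma\preceq\tau$ if $\sigma$ is a subword of $\tau$, that is, if $\sigma=\tau$ or $|\sigma|<|\tau|$. A *signed set* is a finite subset of $(0,1)$ with a sign attached to each element. Its *type* is the string obtained by reading the signs in order and merging repetitions.

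Let $\Gamma$ be the chain complex freely generated by signed sets, graded by cardinality, with the alternating sum of deletions as boundary. A lower set $\mathcal I$ of strings determines a subcomplex $\Gamma(\mathcal I)$. Let $\Gamma[\sigma]$ be the subquotient spanned by the signed sets of type $\sigma$. Fix $m$ *marked* points in $(0,1)$. Let $\Gamma_m[\sigma]\subset\Gamma[\sigma]$ be spanned by the signed sets whose negative elements are all marked.

**Lemma 1.1.**

(a) *The homology of $\Gamma[\sigma]$ is $\mathbb Z$, in degree $|\sigma|$. The inclusion $\Gamma_m[\sigma]\subset\Gamma[\sigma]$ is a quasi-isomorphism if $j(\sigma)\le m$, and $\Gamma_m[\sigma]=0$ otherwise.*

(b) *Let $\varepsilon$ be a sign. Suppose that $\varepsilon\sigma\in\mathcal I$ whenever $\sigma\in\mathcal I$ does not begin with $\varepsilon$. Then $\Gamma(\mathcal I)$ is acyclic. In particular this holds for $\mathcal I_\tau=\{\sigma\preceq\tau\}$ with $\tau$ nonempty.*

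(c) *If $\mathcal I$ consists of all strings of length at most $k$, the homology of $\Gamma(\mathcal I)$ is $\mathbb Z$, in degree $k$.*

*Proof.* (a) First allow only finitely many signed points, enough to realize $\sigma=\varepsilon\sigma'$. Let $t$ be the first point at which $\varepsilon$ is allowed. The sets $\{(t,\varepsilon)\}\cup s$, with $s$ of type $\sigma'$ and to the right of $t$, span a subcomplex. The quotient is the cone of an identity map. By induction the homology is $\mathbb Z$, generated by the leftmost signed set of type $\sigma$ and cardinality $|\sigma|$.

Any other signed set of this type and cardinality can be moved to the leftmost one, one element at a time. Two consecutive sets are, up to signs, the only terms in the boundary of their union. So each such set generates the homology. The assertions follow by passing to direct limits.

(b) A cycle is coned off by a point $(t,\varepsilon)$ to the left of all the points involved.

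(c) The case $k=0$ is clear. For $|\tau|=k>0$, the quotient $\Gamma(\mathcal I)/\Gamma(\mathcal I_\tau)$ is $\Gamma[\tau']$, where $\tau'$ is the other string of length $k$. ∎

**Homology of open families.** For a closed set $Z\subset X$, let $\operatorname{Th}Z$ be the homotopy cofiber of $X\smallsetminus Z\to X$. It is unchanged if $X$ is replaced by an open neighborhood of $Z$. A closed subset $Z'\subset Z$ gives a map $\operatorname{Th}Z\to\operatorname{Th}Z'$.

We use compactly supported sheaf cohomology, with homological degree $k$ counted as cohomological degree $-k$. For a locally closed set $A$, the symbol $\mathbb Z_A$ denotes its constant sheaf extended by zero.

**Lemma 1.2.** *Let $B$ be an oriented $d$-manifold, $X$ a metrizable Banach manifold, and $V'\subset V\subset B\times X$ open sets. There is a complex of sheaves $\mathcal S(V,V')$ on $B$, natural for fiber-preserving maps, whose stalk at $b$ computes $H_*(V_b,V'_b)$ and which satisfies*
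$$H_i(V,V')\cong H_c^{d-i}\big(B;\mathcal S(V,V')\big).$$
*Hence a fiber-preserving map of such pairs that is a homology isomorphism on every fiber is a homology isomorphism. This last statement holds over any metrizable base.*

*Proof.* Let $V_k\to B$ be the étale space of germs of fiber-preserving maps $O\times\Delta^k\to V$, with $O\subset B$ open. The free abelian sheaves on the $V_k$ form a complex $\mathcal S(V)$. Set $\mathcal S(V,V')=\mathcal S(V)/\mathcal S(V')$.

Since $X$ is an absolute neighborhood retract, a simplex in $V_b$ extends to a germ, with any prescribed germ on its boundary. So the stalk computes the homology of the fiber.

Poincaré duality identifies $H_c^{d-*}(B;\mathcal S(V))$ with the homology of the realization of $V_\bullet$, which maps to $V$ by evaluation. This map is a homology isomorphism when $V$ is a product of open sets. Both sides satisfy Mayer–Vietoris and commute with increasing unions, so it is one in general.

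Finally, cycles and relations are carried by finite polyhedra. An arbitrary base may thus be replaced by a Euclidean neighborhood of such a polyhedron. ∎

**Lemma 1.3.** *Let $K$ be a closed hemisphere in $\mathbb S^d$, or a compact interval in $\mathbb R$ with $d=1$. Let $\tilde Z\subset X\times K$ be closed, with projection $Z\subset X$. If its nonempty fibers are convex and contractible, then*
$$\Sigma^d\operatorname{Th}Z\simeq\operatorname{Th}(Z\times K)\longrightarrow\operatorname{Th}\tilde Z$$
*is a stable equivalence. The last two spaces are formed in $X\times\mathbb S^d$ or $X\times\mathbb R$.*

*Proof.* By Alexander duality the map is a homology isomorphism over each point of $X$. Apply Lemma 1.2. ∎

## 2. Tangent indicatrices

Let $\Omega$ be the manifold of $W^{1,1}$ paths $T\colon[0,1]\to\mathbb S^{n-1}$ from $u$ to $v$. In an open set of paths, passing to $C^1$ paths, or to the direct limit of piecewise linear ones in a linear space, preserves the weak homotopy type [P]. We use this without further comment. Put
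$$\ell_p(T)=\int_0^1\langle p,T\rangle\,|T'|\,dt,\qquad Z_p(\lambda)=\{T\in\Omega:\ \langle p,T\rangle\ge0\text{ everywhere},\ \ell_p(T)\ge\lambda\}.$$
Let
$$\tilde Z=\{(T,p)\in\Omega\times\mathbb S^{n-1}:T\in Z_p(\langle p,q\rangle)\}.$$
Let $Z\subset\Omega$ be its projection and $U=\Omega\smallsetminus Z$. A path is *diffuse* if it lies in no closed hemisphere. Such paths form an open set $D\subset U$. A curve is diffuse if its tangent indicatrix is.

Call a path or curve *flat* if it lies in a hyperplane through $0$. Its values at any $k$ times then have rank less than $n$, a condition of codimension at least $k-n+1$. By transversality, deleting the flat elements from an open subset of $\Omega$, $\Omega\times\mathbb S^{n-1}$ or $\mathcal C(Q)$ preserves its weak homotopy type.

**Lemma 2.1.** *The tangent indicatrix is a weak equivalence from the non-flat curves of $\mathcal C(Q)$ to $U$, and from the diffuse curves to $D$.*

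*Proof.* A curve in $\mathcal C(Q)$ is a pair consisting of a $C^1$ path $T$ and a $C^1$ speed $\varsigma>|T'|$ with $\int\varsigma T=q$.

If $T$ is not flat, the linear map $\varsigma\mapsto\int\varsigma T$ is onto. The integrals with $\varsigma>|T'|$ thus form an open convex set. It is the interior of $\int|T'|T+\operatorname{cone}(T)$, where $\operatorname{cone}(T)$ is the convex cone spanned by the image of $T$. By separation, it contains $q$ exactly when $T\in U$. Flat paths never lie in $U$, as one sees by taking $\pm p$ orthogonal to them.

The projection to the $C^1$ paths in $U$ therefore has nonempty convex fibers and local sections. A partition of unity gives a homotopy inverse, also over $D$. ∎

Define $W=W(Q)$ as the homotopy cofiber of $D\to U$.

**Proposition 2.2.** *$\mathcal C(Q)\simeq\Omega\mathbb S^{n-1}\vee W$ and $\operatorname{Th}Z\simeq\Sigma W$.*

*Proof.* Prepending a fixed diffuse, null-homotopic loop is a homotopy inverse of the inclusion $D\subset\Omega$. Indeed, the homotopy that creates this loop only enlarges the image of a path. This gives the second assertion.

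If $T\in U\smallsetminus D$, some $p$ satisfies $\langle p,T\rangle\ge0$ and $\langle p,q\rangle>\ell_p(T)\ge0$. So $q\neq0$ and $T$ misses $-e$. Thus either $U=D$, or $U=D\cup N$, where $N$ is the open set of paths in $U$ missing $-e$. The inclusion $N\subset\Omega$ is null-homotopic, and hence so is $N\cap D\subset D$. Since $D$ is connected, the homotopy pushout $U$ is $D\vee W$. ∎

**Proposition 2.3.** *If $x=|q|\ge8$, then $\Sigma^nW$ is stably equivalent to $\operatorname{Th}(\tilde Z|_{\mathbb B})$, formed in $\Omega\times\mathbb B$.*

*Proof.* Over a non-flat path, the fiber of $\tilde Z$ is the trace on $\mathbb S^{n-1}$ of a pointed convex cone, contained in $\{\langle p,u\rangle\ge0\}$. Lemma 1.3 gives a stable equivalence $\Sigma^nW\to\operatorname{Th}\tilde Z$.

If $\langle p,q\rangle\le0$, the complement of $Z_p(\langle p,q\rangle)$ consists of the paths that leave a hemisphere. It is equivalent to $\Omega$, by the argument used for $D$. By Lemma 1.2 we may therefore restrict to those $p$ whose angle $\theta$ with $e$ is less than $3\pi/4$.

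For $\theta\ge3/x$ and $0\le t\le\theta-3/x$, let $R_t$ be the rotation in the plane of $p,e$ that moves $p$ towards $e$ through the angle $t$. Replace $p$ by $R_tp$. Replace $T$ by $R_tT$, joined to $u$ and $v$ by the arcs $R_su$ and $R_sv$, $0\le s\le t$, traversed in time proportional to $t$.

This increases $\ell_p(T)$ by at most $2t$, and it increases $\langle p,q\rangle$ by at least $xt\sin(3/x)\ge2t$. A path that leaves its hemisphere continues to do so. We have deformed the pair consisting of the ambient space and the complement of $\tilde Z$ into its part over $\mathbb B$, preserving that part throughout. ∎

## 3. Splitting by the winding number

In this section and the next, $P$ is a point or an open ball consisting of regular vectors, and $\lambda$ is a continuous function on $P$. Put
$$Z_P=\{(T,p)\in\Omega\times P:T\in Z_p(\lambda(p))\}.$$
Vector bundles over $P$ are trivialized, and the dependence on $p$ is often omitted.

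Write $T=\cos\phi\;p+\sin\phi\;\zeta$, with $\zeta$ in the unit sphere $S=\mathbb S^{n-2}$ of $p^\perp$. Let $\zeta_0,\zeta_1$ correspond to $u,v$. The geodesics in $S$ from $\zeta_0$ to $\zeta_1$ have lengths $\omega_0<\omega_1<\cdots$. With $f(\phi)=\sin\phi\cos\phi$, a path in the hemisphere has
$$\ell_p(T)=\int\sqrt{\cos^2\phi\;\phi'^2+f(\phi)^2|\zeta'|^2}.\tag{3.1}$$
By excision we may form $\operatorname{Th}Z_P$ among all paths $\phi\zeta$ in the vector space $p^\perp$.

**Resolving the pole.** Let $\Phi$ be the affine space of real $W^{1,1}$ functions on $[0,1]$ going from $\phi_0$ to $\phi_1$. Let $\mathcal X$ consist of the triples $(p,\phi,w)$, where $\phi\in\Phi$ and $w$ is a $W^{1,1}$ path in $p^\perp$ from $\phi_0\zeta_0$ to $\phi_1\zeta_1$ such that $w(t)\ne0$ whenever $\phi(t)\ge0$. Let $Z'\subset\mathcal X$ be the preimage of $Z_P$ under
$$\Pi(\phi,w)=\phi^+\,w/|w|.$$

**Lemma 3.1.** *$\Pi$ induces a weak equivalence $\operatorname{Th}Z'\to\operatorname{Th}Z_P$.*

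*Proof.* Put $\rho(\phi)=\min\{\phi,2\phi-\eta\}$ and $\iota(y)=(\rho(|y|),y)$, with $\eta>0$ small. The path $\Pi\iota(y)$ arises from $y$ by a $2$-Lipschitz radial map supported in $|y|\le\eta$. So it tends to $y$ in $W^{1,1}$ as $\eta\to0$, uniformly on compact families.

Conversely, join $(\phi,w)$ to $\iota\Pi(\phi,w)$ by moving first $\phi$ and then $w$ linearly. This stays in $\mathcal X$. The first move changes $\Pi$ by a radial map of the same kind, and the second does not change it.

On any compact family, $\iota$ is therefore a homotopy inverse of $\Pi$ for small $\eta$, both on the ambient spaces and on the open complements of $Z'$ and $Z_P$. ∎

Extend $a(c,\phi)$ to be constant for $\phi\le0$ and for $\phi\ge\pi/2$. Write $\operatorname{Var}$ for total variation in $t$. For $\phi\in\Phi$ with $\phi\le\pi/2$, put
$$\Lambda(\phi,\omega)=\max\big\{c\,\omega+\operatorname{Var}a(c,\phi)\ :\ 0\le c\le\min f(\phi^+)\big\}.\tag{3.2}$$
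The expression in braces is concave in $c$. If $\min\phi\le0$, then $\Lambda=\operatorname{Var}\sin\phi^+$.

**Lemma 3.2.** *Fix $\phi\in\Phi$ with values in $[0,\pi/2]$. Every path $\zeta$ satisfies $\ell_p\ge\Lambda(\phi,\operatorname{length}\zeta)$. If $\phi$ is piecewise linear, the inclusion*
$$\{\zeta:\ell_p<\lambda\}\subset\{\zeta:\Lambda(\phi,\operatorname{length}\zeta)<\lambda\}$$
*is a weak equivalence.*

*Proof.* Let $F(\varpi)$ be the integral (3.1) with $|\zeta'|$ replaced by a function $\varpi\ge0$. By Cauchy–Schwarz,
$$F(\varpi)\ge c\int\varpi+\operatorname{Var}a(c,\phi)\qquad(0\le c\le\min f(\phi)).$$
This proves the inequality. Equality holds for $\varpi_c=c|\phi'|/(\sin\phi\sqrt{f^2-c^2})$, and $\int\varpi_c=-\partial_c\operatorname{Var}a(c,\phi)$.

At the maximizer in (3.2), either $\int\varpi_c=\omega$, or $c=\min f(\phi)$ and $\int\varpi_c\le\omega$. In the second case, concentrate the missing mass near a minimum of $f(\phi)$, at cost arbitrarily close to $c$ per unit. Hence
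$$\Lambda(\phi,\omega)=\inf\Big\{F(\varpi):\int\varpi=\omega\Big\}.$$
Write $\{\omega\ge0:\Lambda(\phi,\omega)<\lambda\}=[0,\omega^*)$.

Now use $C^1$ paths. The first space in the statement is equivalent to the space of pairs $(\zeta,\varpi)$ with $\varpi$ continuous, $|\zeta'|<\varpi$ and $F(\varpi)<\lambda$, because the choices of $\varpi$ form a convex set. Reparametrize $\zeta$ proportionally to $\int_0^t\varpi$, obtaining $\tilde\zeta$. The conditions become $\|\tilde\zeta'\|_\infty<\int\varpi$ and $F(\varpi)<\lambda$.

For fixed $\tilde\zeta$, the choices of $\varpi$ again form a convex set, which is nonempty exactly when $\|\tilde\zeta'\|_\infty<\omega^*$. The same argument, with the condition $\int\varpi<\omega^*$, identifies the second space with the same set of paths $\tilde\zeta$, compatibly with the inclusion. ∎

**The splitting maps.** Let $\Delta_m=\{0<t_1<\dots<t_m<1\}$. For $t\in\Delta_m$, define the closed set
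$$Y_m(t)=\{(p,\phi):\ \phi\le\tfrac\pi2,\ \ \phi(t_i)\ge0\text{ for all }i,\ \ \Lambda(\phi,\omega_m)\ge\lambda\}\subset P\times\Phi.$$
Let $Y_m$ be this set for a fixed $t$, whose entries are the marked points. Let $Y_m^\Delta\subset P\times\Phi\times\Delta_m$ be the whole family. Piecewise linear reparametrization trivializes the family, so $\operatorname{Th}Y_m^\Delta\simeq\operatorname{Th}Y_m$.

Let $\hat Z_m\subset\mathcal X\times\mathbb R^m$ be given by
$$(p,\phi,t)\in Y_m^\Delta,\qquad w(t_i)\in\mathbb R_{>0}\,(-1)^i\zeta_0\quad(1\le i\le m).$$
This set is closed. Indeed, $w\ne0$ where $\phi\ge0$, so the $t_i$ cannot collide with each other or with $0$ and $1$. For the same reason, a compact subset of $\mathcal X$ meets the projections of only finitely many $\hat Z_m$.

A path in $S$ from $\zeta_0$ to $\zeta_1$ that visits the points $(-1)^i\zeta_0$ in order has length at least $\omega_m$. By Lemma 3.2, or directly if $\min\phi\le0$, we get $\hat Z_m\subset Z'\times[0,1]^m$. Near $\hat Z_m$, the conditions on the $w(t_i)$ say that $m(n-2)$ coordinates vanish. Recording these coordinates together with $(p,\phi,t)$ gives
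$$\Sigma^m\operatorname{Th}Z'\longrightarrow\operatorname{Th}\hat Z_m\longrightarrow\Sigma^{m(n-2)}\operatorname{Th}Y_m.$$
We obtain stable maps $g_m\colon\operatorname{Th}Z_P\to\Sigma^{m(n-3)}\operatorname{Th}Y_m$.

**Proposition 3.3.** *The maps $g_m$ induce an isomorphism*
$$\tilde H_*(\operatorname{Th}Z_P)\cong\bigoplus_{m\ge0}\tilde H_{*-m(n-3)}(\operatorname{Th}Y_m).$$

*Proof.* All the constructions preserve $(p,\phi)$. By the finiteness just noted, they define a morphism from the sheaf of Lemma 1.2 to a direct sum of such sheaves. It is enough to check the stalks, and we may assume that $\phi$ is piecewise linear. If $\max\phi>\pi/2$, both sides vanish. Otherwise put $K=\{\phi\ge0\}$.

The stalk of the source is the homology of the space of paths $w$ relative to $\{\ell_p<\lambda\}$. Only $\zeta=w/|w|$ on $K$ matters, since the remaining choices are convex. The stalk of the target in degree $i$ is
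$$\bigoplus_{m\,:\ \Lambda(\phi,\omega_m)\ge\lambda}H_{i-m(n-3)}(\Delta_m,\Delta_m\smallsetminus K^m).\tag{3.3}$$

*Case 1: $K=[0,1]$.* By Lemma 3.2, the source is the homology of the paths in $S$ from $\zeta_0$ to $\zeta_1$, relative to those of length less than $\omega^*$. By the Morse theory of geodesics on a round sphere [M, §17], it is a quotient of the homology of the path space. It is free, with one generator in degree $m(n-3)$ for each $\omega_m\ge\omega^*$. This agrees with (3.3). The map $g_m$ counts, with signs, the solutions of $\zeta(t_i)=z_i$ with $t\in\Delta_m$, where $z_i=(-1)^i\zeta_0$.

If $n=3$, the geodesic of length $\omega_m$ has one solution for $g_m$ and none for $g_{m'}$ with $m'>m$. The matrix of the map is therefore triangular, with diagonal entries $\pm1$.

If $n\ge4$, the count is unchanged when we move the $z_i$, keeping consecutive terms of $\zeta_0,z_1,\dots,z_m,\zeta_1$ distinct. So take them generic. Concatenate $m$ copies of the standard family of loops, parametrized by $\mathbb S^{n-3}$, that sweeps $S$ once. Then add a fixed path to $\zeta_1$. Each loop contains at most one $z_i$, so there is exactly one solution, and it is transverse. Thus $g_m$ is an isomorphism in its degree.

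*Case 2: $K\ne[0,1]$.* Here $\Lambda=\operatorname{Var}\sin\phi^+$ for every $m$. Suppose that $K$ has $l$ components besides those containing $0$ and $1$. Stopping $\zeta$ progressively on each component retracts the space of paths onto the locally constant ones, which form $S^l=S\times\dots\times S$. This does not increase $\ell_p$, whose final value is $\Lambda$. If $\Lambda<\lambda$, both stalks vanish. Otherwise the source is $H_*(S^l)$.

Decompose $\Delta_m\cap K^m$ according to the number of $t_i$ in each component of $K$. Two or more points in a component, or at least one in an end component, give an empty factor or a simplex with some, but not all, facets removed. Such a piece has no compactly supported cohomology and contributes nothing.

So (3.3) has one generator in degree $|I|(n-2)$ for each set $I$ of interior components. The corresponding map on $H_*(S^l)$ is evaluation of the product of the orientation classes of the factors in $I$. Together these maps form an isomorphism. ∎

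## 4. The summands

Let $\phi_-(c)\le\phi_+(c)$ be the solutions of $f(\phi)=c$ in $[0,\pi/2]$. Reversing paths and strings if necessary, assume that $f(\phi_0)\le f(\phi_1)$ on $P$; this will be possible in both applications. Then $\phi_0=\phi_\varepsilon(c^*(p))$ for a sign $\varepsilon$, which will be constant on $P$. Consequently
$$b_{\varepsilon\sigma}(p,c^*(p))=b_\sigma(p,c^*(p))\quad\text{if $\sigma$ does not begin with }\varepsilon.\tag{4.1}$$

For fixed $m$, put
$$R=\{(p,c):p\in P,\ 0\le c\le c^*(p)\},\qquad A_\sigma=\{(p,c)\in R:G_{\sigma,m}(p,c)\ge\lambda(p)\}.$$
Let $A_\sigma(p)$ be the slice over $p$. By the triangle inequality, $A_\sigma\subset A_\tau$ if $\sigma\preceq\tau$.

For a signed set $s$ of type $\sigma$, let $A_s=A_\sigma$ if all negative elements of $s$ are marked, and $A_s=A_\sigma\cap\{c>0\}$ otherwise. Let $\mathcal K_m=\bigoplus_s\mathbb Z_{A_s}$, graded by the cardinality of $s$, with the boundary of $\Gamma$.

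**Proposition 4.1.** *We have*
$$\tilde H_i(\operatorname{Th}Y_m)\cong H_c^{\dim P-i}(P\times\mathbb R;\mathcal K_m).$$
*When $\mathcal K_m$ is filtered by type, the piece of type $\sigma$ is equivalent to a single sheaf in homological degree $|\sigma|$. This sheaf is $\mathbb Z_{A_\sigma}$ if $j(\sigma)\le m$, and $\mathbb Z_{A_\sigma\cap\{c>0\}}$ otherwise. On types with $j\le m$, replacing each $A_s$ by $A_\sigma$ is a quasi-isomorphism.*

*Proof.* Let $\tilde Y$ consist of the triples $(p,\phi,c)$ with $(p,\phi)\in Y_m$ and $c$ in the range of (3.2), such that $c\,\omega_m+\operatorname{Var}a(c,\phi)\ge\lambda$. It is closed, and its fibers over $Y_m$ are intervals. Lemma 1.3 gives $\operatorname{Th}\tilde Y\simeq\Sigma\operatorname{Th}Y_m$ stably.

Apply Lemma 1.2 over $P\times\mathbb R$. The resulting sheaf vanishes off $R$. Over $R$, the complement of $\tilde Y$ is the union of the open sets
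$$N=\{c\,\omega_m+\operatorname{Var}a(c,\phi)<\lambda\},\qquad H_{t,+}=\{\phi(t)>\phi_+(c)\},\qquad H_{t,-}=\{\phi(t)<\phi_-(c)\},$$
where $t\in(0,1)$, and $H_{t,-}$ is restricted to $c>0$ unless $t$ is marked.

Nonempty finite intersections of the sets $H_{t,\pm}$ are indexed by signed sets $s$; call them $H_s$. Their nonempty fibers are convex. Straighten $\phi$ progressively between consecutive points of $s\cup\{0,1\}$. Since $a(c,\cdot)$ is monotone, this does not increase $\operatorname{Var}a(c,\phi)$. It ends in a convex set of piecewise linear functions, on which the variation equals $b_\sigma$, with $\sigma$ the type of $s$.

So a fiber of $H_s\cap N$ is contractible if that of $H_s$ is nonempty and $G_{\sigma,m}<\lambda$, and it is empty otherwise. Hence $\mathcal S(H_s,H_s\cap N)\simeq\mathbb Z_{A_s}$ over $R$. The augmented Mayer–Vietoris complex of these pairs is $\mathcal K_m$.

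The remaining assertions follow from Lemma 1.1(a), applied to stalks. ∎

**Lemma 4.2.** *Let $\tau$ begin with $\varepsilon$ and satisfy $j(\tau)\le m$. Suppose that, for all $\sigma\preceq\tau$ and $p\in P$, the slice $A_\sigma(p)$ is empty or an interval containing $c^*(p)$. Then the subcomplex of $\mathcal K_m$ of types $\preceq\tau$ has no compactly supported cohomology.*

*Proof.* Over $\{p\}\times\mathbb R$, this cohomology is computed by $\Gamma(\mathcal I_\tau)/\Gamma(\mathcal I)$, where $\mathcal I=\{\sigma\preceq\tau:c^*(p)\notin A_\sigma(p)\}$. Both complexes are acyclic, by (4.1) and Lemma 1.1(b). Apply proper base change. ∎

**Lemma 4.3.**

(a) *On $[0,\frac12]$, $\Theta$ increases from $\pi/2$ to $\pi/\sqrt2$, with $\Theta'\ge\pi/16$. Also $L$ increases from $1$ to $\pi/(2\sqrt2)$.*

(b) *For $k=|\sigma|$ and $c\le c^*(p)$,*
$$(k-1)\Theta(c)\le-\partial_cb_\sigma\le(k+1)\Theta(c).$$
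*At $c=0$ we have $-\partial_cb_\sigma=j(\sigma)\pi$.*

(c) *Suppose that $p$ stays in a compact set of regular vectors on which $c^*<\frac12$. If $k\ge1$ and $0<c<c^*(p)$, then*
$$\partial_c^2b_\sigma\le-(k-1)\tfrac\pi{16}+C\,(c^*(p)-c)^{-1/2},\qquad|\nabla_p^2b_\sigma|\le C\,(c^*(p)-c)^{-1/2}.$$

*Proof.* Put $\beta=\sqrt{1-4c^2}$ and $\mu=\cos\phi$. On $[\phi_-,\phi_+]$ substitute $\cos2\phi=\beta\cos2s$, with $0\le s\le\pi/2$. Then $d\phi/\sqrt{f^2-c^2}=ds/f$. For $\alpha=-\partial_ca$ this gives
$$\alpha=\int_0^s\frac{c\,ds}{\mu(1-\mu^2)}=\frac\pi2-\arctan(\tan\phi_-\cot s)+c\int_0^s\frac{ds}{\mu(1+\mu)},\qquad a+c\,\alpha=\int_0^s\mu\,ds.$$

At $s=\pi/2$ these quantities are $\Theta$ and $L$. The values at $c=0$ and $c=\frac12$ follow, since the last term of $\alpha$ is $O(c\log\frac1c)$. We have $L'=c\,\Theta'$. Differentiating $L=\int_0^{\pi/2}\mu\,ds$ and integrating by parts yields
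$$\Theta'=\frac14\int_0^{\pi/2}\frac{\sin^22s}{\mu^3}\,ds\ge\frac\pi{16}.$$
This proves (a).

For $k\ge1$, $b_\sigma$ is $(k-1)J$ plus two terms, equal to $a(c,\phi_i)$ or $J-a(c,\phi_i)$ according as the corresponding end of $\sigma$ is $-$ or $+$. For $k=0$ it is $|a(c,\phi_0)-a(c,\phi_1)|$. Since $0\le\alpha\le\Theta$ and $\alpha(0,\phi_i)=\pi/2$, part (b) follows.

In the range of (c), the formula shows that $\alpha$ is smooth in $(c,s)$ up to the boundary. As $\sin2s=2\sqrt{f^2-c^2}/\beta$, we get $|\partial_c\alpha|\le C(f-c)^{-1/2}$. The same bound for $\partial_\phi^2a$ is immediate from the definition of $a$. ∎

## 5. Connectivity

**Lemma 5.1.** *For all $u,v,p$ and $\lambda$, we have $\tilde H_i(\operatorname{Th}Z_p(\lambda))=0$ for $i<\frac{2\sqrt2}\pi\lambda-3$.*

*Proof.* Suppose first that $p$ is regular, and take $P=\{p\}$. Fix $m$. Let $\tau$ be the longest string that begins with $\varepsilon$ and satisfies $(|\tau|+1)\pi/\sqrt2\le\omega_m$, if there is one. Then $j(\tau)\le(m+1)/\sqrt2$, so $j(\tau)\le m$. By Lemma 4.3, $G_{\sigma,m}$ is nondecreasing in $c$ for $\sigma\preceq\tau$. Lemma 4.2 disposes of these strings.

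Every other string, of length $k$, satisfies $\omega_m\le(k+2)\pi/\sqrt2$. Hence
$$G_{\sigma,m}\le(k+2)\Big(\frac{\pi c}{\sqrt2}+J(c)\Big)\le(k+2)\frac{\pi}{2\sqrt2}.$$
So $A_\sigma$ is empty unless $k\ge\frac{2\sqrt2}\pi\lambda-2$. A string of length $k$ contributes only in degrees at least $k-1$. Propositions 4.1 and 3.3 give the claim.

If $\langle p,u\rangle<0$ or $\langle p,v\rangle<0$, then $Z_p(\lambda)$ is empty. In the remaining cases, $p$ is regular for some $u',v'$ arbitrarily close to $u,v$. By compactness, any homology class comes from $\operatorname{Th}Z_p(\lambda-2\eta)$ for all small $\eta>0$. Attaching short arcs at both ends, and then their reverses, factors the map from this space to $\operatorname{Th}Z_p(\lambda)$, up to homotopy, through the space for $u',v'$ at level $\lambda-\eta$. So the class vanishes. ∎

*Proof of Theorem A.* The splitting is Proposition 2.2. For $x\ge8$ we have $\langle p,q\rangle\ge x-1$ on $\mathbb B$. Proposition 2.3 and Lemmas 1.2 and 5.1 give
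$$\tilde H_i(W)=0\qquad\text{for }i<\tfrac{2\sqrt2}\pi(x-1)-n-3.$$
In particular, there is $x_0=x_0(n)$ such that $\mathcal C(Q)$ is connected whenever $|q|\ge x_0$. By the Hurewicz theorem, it remains to prove that $W$ is simply connected for $x>2x_0$.

Consider the slabs $0<\langle\cdot,e\rangle<x/2$ and $x/2<\langle\cdot,e\rangle<x$. Every $\gamma\in\mathcal C(Q)$ has, in each slab, an arc $\gamma|_I$ whose endpoints are at distance at least $x_0$. By connectedness, this arc can be deformed to a diffuse one.

We may keep its 2-jets at the ends of $I$ fixed. To do so, first reparametrize to fix the velocity and the tangential acceleration. Then restore the curvature vector by a $C^1$-small change near each end, using that the bound on this vector is convex. The deformation now has the form $\gamma+\xi_r$, $0\le r\le1$, with $\xi_0=0$ and $\xi_r$ supported in $I$. The same $\xi_r$ works for all curves near $\gamma$.

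Choose a base curve with a diffuse arc outside both slabs. Subdivide a loop at this base curve so finely that one deformation for each slab works on each piece. Use the two slabs alternately on consecutive pieces. At a subdivision point the two deformations have disjoint supports, so we can switch on the second before switching off the first. At the base curve, the diffuse arc is untouched.

The loop is thus homotopic to a loop of diffuse curves. Hence $\pi_1(D)\to\pi_1(U)$ is onto, and $W$ is simply connected. ∎

## 6. Homotopy equivalence with a wedge of spheres

Assume the hypotheses of Theorem B(b), with $f(\phi_0)<f(\phi_1)$ at $e$. Take $P=\mathbb B$ and $\lambda(p)=\langle p,q\rangle$, with $x$ large. Constants may depend on $n,u,v,e$, but not on $x,m,\sigma$. Write
$$c^*=c^*(e),\qquad\Theta^*=\Theta(c^*),\qquad\delta(\sigma,m)=m\pi-|\sigma|\Theta^*.$$
Identify $\mathbb B$ with a ball in $e^\perp$ by orthogonal projection.

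**Lemma 6.1.** *There are a constant $M>0$ and a set $E$ as in Theorem B such that, for large $x\notin E$ and all $\sigma,m$:*

(a) *every slice $A_\sigma(p)$ is empty or a compact interval;*

(b) *if $\delta>M$, the nonempty slices contain $c^*(p)$;*

(c) *if $\delta\le M+\pi$, the set of $p$ with empty slice is convex;*

(d) *if $j(\sigma)>m$, the nonempty slices contain $0$.*

*Proof.* Put $k=|\sigma|$ and $G=G_{\sigma,m}$. Since $G\ge(k-1)J$, there is $C_0$ such that $A_\sigma=R$ for $k>C_0x$. So assume that $k\le C_0x$ and $A_\sigma\ne\emptyset$.

Let $c_1=c^*-5/x$, so that $1/x\le c^*(p)-c_1\le9/x$ on $\mathbb B$. Call $c_1\le c\le c^*(p)$ the *end zone*. By Lemma 4.3(b), there is $M$ such that
$$\partial_cG>\delta-M\ \text{ on }R,\qquad\partial_cG<\delta+M\ \text{ on the end zone}.$$
If $\delta>M$, then $G$ increases in $c$. This gives (b), and (a) in that case.

Call $(\sigma,m)$ *marginal* if $-M\le\delta\le M+\pi$. For such a pair, $\partial_cG$ and $\nabla_pG$ are bounded on the end zone. So throughout that zone
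$$\big|\,(G-\lambda)-(G(e,c^*)-x)\,\big|\le C_1/x.$$
Let $E$ be the set of $x$ within $C_1/x$ of $G_{\sigma,m}(e,c^*)$ for some marginal pair. There are boundedly many marginal pairs for each $k$, and they satisfy $G(e,c^*)=kL(c^*)+O(1)$. Thus $E\cap[X,2X]$ is covered by $O(X)$ intervals of length $O(1/X)$.

Now let $x\notin E$ and $\delta\le M+\pi$. On the end zone, either $G$ decreases in $c$, or $G-\lambda$ has one sign for all $p$ and $c$. Since $A_\sigma\ne\emptyset$ and $m=O(k+1)$, we have $k\ge x/C$. By Lemma 4.3(c), $G$ is concave in $c$ on $[0,c_1]$. These facts prove (a).

If $G>\lambda$ on the end zone, no slice is empty. Otherwise the slice over $p$ is empty exactly when $G(p,c)<\lambda(p)$ for all $c\le c_1$. For these $c$, the Hessian of $G$ in $p$ is $O(\sqrt x)$, while that of $-\lambda$ is at least $x$. So $G-\lambda$ is convex in $p$, proving (c).

Finally, if $j(\sigma)>m$, then $k\ge2m+1$, so $\delta\le-k(\Theta^*-\pi/2)<-M$. Also $\partial_cG=\omega_m-j(\sigma)\pi<0$ at $c=0$. Hence $G$ decreases throughout, proving (d). ∎

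**Proposition 6.2.** *Let $x\notin E$ be large. If there are two $m$-admissible strings of maximal length $k$, then $\operatorname{Th}Y_m$ has the homology of $\mathbb S^{k+1}$, and there is $c\in[0,c^*]$ with*
$$k=\frac{x}{L(c)}+O(1),\qquad m=\frac{x\,\Theta(c)}{\pi L(c)}+O(1).\tag{6.1}$$
*Otherwise $\operatorname{Th}Y_m$ is acyclic.*

*Proof.* We use Proposition 4.1. If $j(\sigma)>m$, each slice of $A_\sigma\cap\{c>0\}$ is empty or a half-open interval, so $\sigma$ contributes nothing. The remaining strings form $\mathcal I_{\tau_m}$, where $\tau_m={+}{-}\cdots{-}{+}$ has length $2m+1$. Let $\mathcal I\subset\mathcal I_{\tau_m}$ be the lower set of $m$-admissible strings.

Let $\tau$ be the longest string beginning with $\varepsilon$ for which $\delta>M$. If there is none, then $m$ is bounded and $A_\sigma=\emptyset$ for $\sigma\preceq\tau_m$. In that case $\operatorname{Th}Y_m$ is acyclic and $\mathcal I=\mathcal I_{\tau_m}$, as asserted. Otherwise $|\tau|<2m$, and Lemma 4.2 disposes of the strings in $\mathcal I_\tau$.

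All other strings have $\delta\le M+\pi$. By Lemma 6.1(a), pushing forward to $\mathbb B$ replaces $\mathbb Z_{A_\sigma}$ by $\mathbb Z_{\bar A_\sigma}$, where $\bar A_\sigma$ is the projection of $A_\sigma$. If $\sigma$ is admissible, then $\mathbb B\smallsetminus\bar A_\sigma$ is nonempty, open and convex, so $H_c^*(\bar A_\sigma)=0$. If it is not, then $\bar A_\sigma=\mathbb B$. Therefore
$$\tilde H_*(\operatorname{Th}Y_m)\cong H_*\big(\Gamma(\mathcal I_{\tau_m})/\Gamma(\mathcal I\cup\mathcal I_\tau)\big).\tag{6.2}$$

Suppose that $\tau\notin\mathcal I$. By (4.1) and Lemma 6.1(b), neither is $\tau$ with its first letter removed. So $\mathcal I\subset\mathcal I_\tau$, and (6.2) vanishes. For the same reasons $\mathcal I$ is closed under prefixing $\varepsilon$, so it cannot have two longest elements.

If $\tau\in\mathcal I$, Lemma 1.1 computes (6.2). It vanishes when $\mathcal I$ has a single longest element. It is $\mathbb Z$ in degree $k+1$ when $\mathcal I$ has two longest elements, of length $k$.

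In the last case $|\tau|\le k\le2m$, so
$$k\pi/2\le m\pi\le k\Theta^*+O(1).$$
A string of length $k$ is admissible, while a string of length $k+1$ with $j\le m$ is not. Since $G_{\sigma,m}=c\,m\pi+|\sigma|J(c)+O(1)$, it follows that
$$\max_{0\le c\le c^*}\{c\,m\pi+kJ(c)\}=x+O(1).$$
At the maximizer, $k\Theta(c)=m\pi+O(1)$, and hence $kL(c)=x+O(1)$. ∎

*Proof of Theorem B.* In case (a), $\tilde Z|_{\mathbb B}$ is empty for large $x$. So $W$ is acyclic by Proposition 2.3, and simply connected by Theorem A.

In case (b), only finitely many $\operatorname{Th}Y_m$ have nonzero reduced homology, by (6.1). By Propositions 2.3, 3.3 and 6.2, the maps $g_m$ give a stable equivalence
$$\Sigma^nW\simeq\bigvee_m\mathbb S^{\,k_m+1+m(n-3)}.$$
Thus $W$ is stably a wedge of spheres of the asserted dimensions.

By (6.1), these dimensions have the form stated in the corollary. By Lemma 4.3(a), the ratio of any two of them is at most
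$$\sqrt2\cdot\frac{\pi}{2\sqrt2}+o(1)=\frac\pi2+o(1)<2.$$
Since $W$ is simply connected, the Hurewicz and Freudenthal theorems show that the stable inclusions of these spheres are represented by maps to $W$. Their wedge is a homology isomorphism, hence a weak equivalence. All the spaces involved have the homotopy type of CW complexes, so Proposition 2.2 completes the proof. ∎

*Proof of the corollary.* We have $(\Theta/L)'=\Theta'J/L^2>0$. Define $c_m$ and $\kappa_m$ by
$$\omega_m(e)=x\,\Theta(c_m)/L(c_m),\qquad\kappa_m=x/L(c_m).$$
By (6.1), it suffices to count the spheres for which $c_m$ lies in a given compact subinterval of $(0,c^*)$.

The two strings of length $k$ have $b_\sigma(e,c)=kJ\pm h_k$, where $h_k=|a_0-a_1|$ for even $k$ and $h_k=|J-a_0-a_1|$ for odd $k$. The function $c\,\omega_m(e)+\kappa_mJ(c)$ attains its maximum $x$ at $c_m$, and its second derivative is at most $-x/C$. For $k=\kappa_m+O(1)$, the condition $j\le m$ is automatic. The remaining terms of $G_{\sigma,m}$ are uniformly Lipschitz in $c$, so uniformly for $p\in\mathbb B$,
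$$\max_c G_{\sigma,m}(p,c)-\langle p,q\rangle=(k-\kappa_m)J(c_m)\pm h_k(c_m)+O(1/x).$$
Up to errors $O(1/x)$ in the endpoints, $m$ therefore contributes a sphere exactly when
$$\kappa_m\in\Big(k+\frac{h_k}{J},\ k+1-\frac{h_{k+1}}{J}\Big]\quad\text{for some }k,$$
with the functions evaluated at $c_m$. These intervals repeat with period $2$. The proportion of the line that they occupy is
$$\frac{J-h_0-h_1}{J}=\frac2J\min\{a_0,\,a_1,\,J-a_0,\,J-a_1\}.$$

Now $\kappa_m=xF(\omega_m(e)/x)$, where $F$ is defined by $F(\Theta/L)=1/L$. Its derivative is $-c/J$, so $F''$ does not vanish. For each parity of $m$, the numbers $\omega_m(e)$ form an arithmetic progression. Van der Corput's second derivative estimate [KN, Ch. 1, Theorem 2.7] bounds each nontrivial Weyl sum of $\kappa_m/2$, over any subinterval of our range, by $O(\sqrt x)$. So $\kappa_m$ is equidistributed modulo $2$ on every such subinterval of length proportional to $x$.

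The points $c_m$ have asymptotic density $x\,\Theta'J/(\pi L^2)$. Multiplying by the proportion above and integrating gives $Ax$. The integrand is positive on $(0,c^*)$, which also proves the last assertion. ∎

## References

[AL] A. Agrachev and A. Lerario, *Systems of quadratic inequalities*, Proc. London Math. Soc. 105 (2012), 622–660.

[AGS] E. Alves, V. Goulart and N. C. Saldanha, *Homotopy type of spaces of locally convex curves in the sphere $\mathbb S^3$*, arXiv:2205.10928.

[AR] J. Ayala and H. Rubinstein, *The classification of homotopy classes of bounded curvature paths*, Israel J. Math. 213 (2016), 79–107.

[B] C.-F. Bödigheimer, *Stable splittings of mapping spaces*, Lecture Notes in Math. 1286, Springer, 1987, 174–187.

[D1] L. E. Dubins, *On curves of minimal length with a constraint on average curvature, and with prescribed initial and terminal positions and tangents*, Amer. J. Math. 79 (1957), 497–516.

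[D2] L. E. Dubins, *On plane curves with curvature*, Pacific J. Math. 11 (1961), 471–481.

[GS] V. Goulart and N. C. Saldanha, *A CW complex homotopy equivalent to spaces of locally convex curves*, arXiv:2112.14539.

[KN] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.

[M] J. Milnor, *Morse Theory*, Princeton University Press, 1963.

[P] R. Palais, *Homotopy theory of infinite dimensional manifolds*, Topology 5 (1966), 1–16.

[S] N. C. Saldanha, *The homotopy type of spaces of locally convex curves in the sphere*, Geom. Topol. 19 (2015), 1155–1203.

[SZ1] N. C. Saldanha and P. Zühlke, *Components of spaces of curves with constrained curvature on flat surfaces*, Pacific J. Math. 281 (2016), 185–242.

[SZ2] N. C. Saldanha and P. Zühlke, *Homotopy type of spaces of curves with constrained curvature on flat surfaces*, arXiv:1410.8590.

[SZ3] N. C. Saldanha and P. Zühlke, *Spaces of curves with constrained curvature on hyperbolic surfaces*, arXiv:1611.09109.

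[Sm] S. Smale, *Regular curves on Riemannian manifolds*, Trans. Amer. Math. Soc. 87 (1958), 492–512.

[Su] H. J. Sussmann, *Shortest 3-dimensional paths with a prescribed curvature bound*, Proc. 34th IEEE Conference on Decision and Control (1995), 3306–3312.

[Z] C. Zhou, *On the homology of the space of curves immersed in the sphere with curvature constrained to a prescribed interval*, arXiv:1809.05612.
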